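\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\card}{\textup{Card}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the high order approximation of semigroups by random grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent AMS: 60H35, 65C30, 65C05

\begin{abstract}
We give a short proof of a theorem of Alfonsi and Bally: if a semigroup $P_t$ is approximated by a stable scheme with local error $O(h^{1+\alpha})$, then for every $\nu$ an explicit linear combination of runs of this scheme, on random grids with $O(n)$ points, approximates $P_T$ with error $O(n^{-\nu})$. The proof repeats one telescoping identity, which refines the grid one interval at a time from left to right. After $N$ repetitions, the remainder is an explicit sum of $O(n^N)$ terms of size $O(n^{-(1+\alpha)N})$. No auxiliary scheme is constructed and no error is propagated from one level to another. We obtain the theorem with its original trees, coefficients and norm on the test function. The same argument applies to smaller families of trees, which can require fewer derivatives.
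\end{abstract}

\section{Introduction}

Let $(P_t)_{t\ge0}$ be a semigroup of linear operators, with $P_0$ the identity, on a vector space $F$ with seminorms $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$. The example to keep in mind is the semigroup of a diffusion on $F=C_b^\infty(\R^d)$, where $\|f\|_k=\|f\|_{k,\infty}$ is the sum of the supremum norms of the derivatives of order at most~$k$. We fix $T>0$, and for $n\ge2$ and $l\in\N$ we put $h_l=T/n^l$. A scheme with step $h_l$ is a linear operator $Q_l$ on $F$. Throughout, we assume that there are $\alpha>0$ and $\beta\in\N$ such that, for all $l,k\in\N$,
\begin{gather}
\|(P_{h_l}-Q_l)f\|_k\le C h_l^{1+\alpha}\|f\|_{k+\beta},\tag{$H_1$}\label{H1}\\
\max_{0\le j\le n^l}\|Q_l^jf\|_k+\sup_{t\le T}\|P_tf\|_k\le C\|f\|_k.\tag{$H_2$}\label{H2}
\end{gather}
Constants denoted by $C$ may depend on $l$ and $k$, but never on $n$ or $f$. For the Euler scheme of a diffusion with smooth bounded coefficients having bounded derivatives, $\alpha=1$ and $\beta=4$.

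Two differences will be used constantly:
\[
D_l=P_{h_l}-Q_l,\qquad G_l=Q_{l+1}^n-Q_l .
\]
The first is the error made in one step. The second is the effect of splitting this step into $n$ pieces, and it can be simulated. They are linked by Lindeberg's telescoping sum
\begin{equation}\label{lind}
D_l=G_l+\sum_{j=1}^{n}P_{(n-j)h_{l+1}}\,D_{l+1}\,Q_{l+1}^{j-1}.
\end{equation}
For $l=0$ this gives the classical bound $O(n^{-\alpha})$ for $P_T-Q_1^n$, as in Talay and Tubaro~\cite{TT}.

To a grid $\Pi$ of $[0,T]$ with successive steps $h_{l_1},\dots,h_{l_p}$ one associates $P_T^\Pi=Q_{l_p}\cdots Q_{l_1}$. Alfonsi and Bally~\cite[Theorem 3.10]{AB} found, for each $\nu\in\N^*$, coefficients $c_i$ and random grids $\Pi_i$ with $O(n)$ points such that
\begin{equation}\label{goal}
\Big\|P_Tf-\sum_{i=1}^rc_i\,\E\big[P_T^{\Pi_i}f\big]\Big\|_0\le Cn^{-\nu}\|f\|_{k(0,\nu)} .
\end{equation}
The integers $r$ and $k(0,\nu)$ do not depend on $n$, and the grids and coefficients depend only on $\alpha$, $\nu$ and $n$. Their precise statement is Theorem~\ref{main} below, and the purpose of this note is to prove it simply.

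The proof in~\cite{AB} combines two expansions, one in the number of errors at a given level and one across levels. It builds an auxiliary approximation of $P_{h_l}$ for each level and each order, and propagates the errors of these approximations by induction (Lemma~2.4 there). Further inductions encode the approximations by trees and expand them over a forest (Propositions~3.9 and~3.5). Rey~\cite{Rey1,Rey2} uses the same recursion to obtain convergence in total variation, and refers to~\cite{AB} for the bound on smooth functions. Alfonsi and Lombardo~\cite{AL} treat the first two orders by hand and rely on~\cite{AB} for the others. We know of no other proof.

Here a single expansion suffices. Each remainder has a last refined interval, and uses the exact semigroup from there on. We compare it with the scheme on \emph{all} the remaining steps of the current grid, whatever their lengths. This produces one computable term, together with remainders of the same form having one more refined interval. Repeating the operation gives an exact formula for $P_T$, whose terms are plain products of operators and are bounded factor by factor.

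The schemes and the randomization are those of~\cite{AB}, where they are inspired by the parametrix method of Bally and Kohatsu-Higa~\cite{BK}. The comparison between the number of edges of a tree and the total depth of its leaves also appears in~\cite{AB}. There it controls the variance for the Euler scheme, a separate result that we do not revisit; here it controls the bias. Listing ordered trees by adding a last leaf is a standard device, see Nakano~\cite{Na}. Our contribution is the expansion of Proposition~\ref{expansion} and the proof that follows from it. No result of the cited papers is used.

Section~\ref{sec_dev} establishes the expansion. Section~\ref{sec_high} estimates its terms and deduces the theorem.

\section{Development along refined grids}\label{sec_dev}

A \emph{cell} of level $l$ is an interval $[jh_l,(j+1)h_l]$ with $0\le j<n^l$. Its \emph{sons} are the $n$ cells of level $l+1$ that it contains. A \emph{refinement} is a finite set $S$ of cells which contains $[0,T]$ and the father of each of its other elements. Splitting every cell of $S$ into its sons produces a grid $\Pi(S)$, whose steps are the cells outside $S$ with a father in $S$. A \emph{leaf} of $S$ is a cell of $S$ with no son in $S$. The leaves have disjoint interiors, and we call the rightmost one the \emph{last leaf}.

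The interval $[0,T]$ is tiled by the leaves of $S$ and the steps of $\Pi(S)$ that lie in no leaf. To a tile of level $l$ we attach the factor $G_l$ if it is a leaf, and $Q_l$ otherwise. If $t$ is an endpoint of a tile, $\Gamma^S_t$ denotes the product of the factors of the tiles in $[0,t]$, with earlier tiles on the right ($\Gamma^S_0$ is the identity). If the last leaf is $[a,b]$ and has level $l$, we define
\begin{equation}\label{defR}
\Gamma^S=\Gamma^S_T,\qquad R^S=P_{T-b}\,D_l\,\Gamma^S_a .
\end{equation}
Thus $\Gamma^S$ involves only the scheme, while $R^S$ uses the exact semigroup from time~$a$ on.

\begin{lemma}\label{step}
Let $S$ be a refinement with last leaf $[a,b]$. Then
\[
R^S=\Gamma^S+\sum_JR^{S\cup\{J\}},
\]
where $J$ runs over the steps of $\Pi(S)$ contained in $[a,T]$. Each such $J$ is the last leaf of $S\cup\{J\}$.
\end{lemma}

\begin{proof}
Let $l$ be the level of $[a,b]$, and let $a=t_0<\dots<t_p=T$ be the points of $\Pi(S)$ in $[a,T]$, so that $t_n=b$. Put
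\[
U_j=\begin{cases}
P_{T-b}\,\big(P_{b-t_j}Q_{l+1}^j-Q_l\big)\,\Gamma^S_a,&0\le j\le n,\\[2pt]
P_{T-t_j}\,\Gamma^S_{t_j},&n\le j\le p.
\end{cases}
\]
Both lines give $U_n=P_{T-b}G_l\Gamma^S_a$. Moreover $U_0=R^S$ and $U_p=\Gamma^S$. If $J=[t_{j-1},t_j]$ has level $l'$, the semigroup property gives
\[
U_{j-1}-U_j=\begin{cases}
P_{T-t_j}\,D_{l'}\,Q_{l+1}^{j-1}\,\Gamma^S_a,&j\le n,\\[2pt]
P_{T-t_j}\,D_{l'}\,\Gamma^S_{t_{j-1}},&j>n.
\end{cases}
\]
If $j\le n$, adding $J$ to $S$ replaces the tile $[a,b]$ by its $n$ sons, of which only $J$ is a leaf. If $j>n$, it turns the tile $J$ into a leaf. No other tile changes. In both cases $J$ becomes the last leaf, and the right-hand side is $R^{S\cup\{J\}}$ by~\eqref{defR}. It remains to sum over $j$.
\end{proof}

\begin{proposition}\label{expansion}
For every $N\in\N$, with sums over refinements,
\begin{equation}\label{exp}
P_T=Q_0+\sum_{\card(S)\le N}\Gamma^S+\sum_{\card(S)=N+1}R^S .
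\end{equation}
\end{proposition}

\begin{proof}
For $N=0$ this reads $P_T=Q_0+D_0$. To pass from $N$ to $N+1$, apply Lemma~\ref{step} to each $R^S$. We must check that every refinement $S'$ with at least two cells arises exactly once as $S\cup\{J\}$. The only candidate for $J$ is the last leaf of $S'$. For this choice, $S=S'\setminus\{J\}$ is a refinement and $J$ is a step of $\Pi(S)$. The last leaf $[a,b]$ of $S$ is either the father of $J$, or a leaf of $S'$ and then to the left of $J$. In both cases $J\subset[a,T]$, as required.
\end{proof}

\begin{example}
For $N=1$, formula~\eqref{exp} is~\eqref{lind} with $l=0$. For $N=2$, with indices in $\{1,\dots,n\}$, it is
\begin{align*}
P_T=Q_1^n+\sum_jQ_1^{n-j}G_1Q_1^{j-1}
&+\sum_{j,j'}P_{T-(j-1)h_1-j'h_2}\,D_2\,Q_2^{j'-1}Q_1^{j-1}\\
&+\sum_{j<j'}P_{T-j'h_1}\,D_1\,Q_1^{j'-j-1}G_1Q_1^{j-1}.
\end{align*}
The two double sums have at most $n^2$ terms of size $O(n^{-2(1+\alpha)})$.
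\end{example}

\section{Approximations of arbitrary order}\label{sec_high}

We now group the terms of~\eqref{exp} according to the shape of $S$. Each group is an expectation over random grids, and its size can be read on the shape.

\subsection{Shapes and random grids}

All trees are finite, rooted and ordered. We write $\bullet$ for the tree reduced to its root, and $\cA=[\cA_1,\dots,\cA_i]$ for the tree whose root has $i$ sons carrying the subtrees $\cA_1,\dots,\cA_i$. A node $u$ has depth $|u|$ and $j_u$ sons. We denote by $\cE(\cA)$ the set of leaves, with $\cE(\bullet)$ consisting of the root, and by $e(\cA)=\sum_uj_u$ the number of edges.

The cells of a refinement, with brothers ordered from left to right, form a tree that we call its \emph{shape}. We write $S\sim\cA$ when $S$ has shape $\cA$. Such an $S$ is specified by choosing, for each node $u$, the positions $\kappa_1(u)<\dots<\kappa_{j_u}(u)$ of its sons in $\{0,\dots,n-1\}$. The number of refinements of shape $\cA$ is therefore
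\begin{equation}\label{count}
c(\cA)=\prod_{u\in\cA}\binom{n}{j_u}\le n^{e(\cA)} .
\end{equation}
Choosing these positions uniformly, and independently for distinct nodes, gives a uniform random refinement $S_\cA$ of shape $\cA$. The random operators of~\cite{AB} are defined from the same choices by $\Gamma_l^\bullet=G_l$ and
\[
\Gamma_l^{[\cA_1,\dots,\cA_i]}=Q_{l+1}^{n-\kappa_i-1}\,\Gamma_{l+1}^{\cA_i}\cdots\Gamma_{l+1}^{\cA_2}\,Q_{l+1}^{\kappa_2-\kappa_1-1}\,\Gamma_{l+1}^{\cA_1}\,Q_{l+1}^{\kappa_1},
\]
where $\kappa$ is the choice made at the root. For $l=0$ this rule lists the factors of the tiles of $S_\cA$ in order, so $\Gamma_0^\cA=\Gamma^{S_\cA}$. Hence
\begin{equation}\label{mean}
c(\cA)\,\E[\Gamma_0^\cA]=\sum_{S\sim\cA}\Gamma^S ,
\end{equation}
both sides being zero by convention if some $j_u$ exceeds $n$. For a finite set of trees $\mathbb F$ we put
\begin{equation}\label{scheme}
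\hat Q_T(\mathbb F)=Q_0+\sum_{\cA\in\mathbb F}c(\cA)\,\E[\Gamma_0^\cA].
\end{equation}
This operator has the form announced in~\eqref{goal}. Indeed, expanding $G_l=Q_{l+1}^n-Q_l$ at each leaf gives
\begin{equation}\label{grids}
\Gamma_0^\cA=\sum_{\Lambda\subset\cE(\cA)}(-1)^{\card(\Lambda)}P_T^{\Pi(S_\cA\setminus\Lambda)},
\end{equation}
where nodes are identified with their cells and $\Pi(\varnothing)=\{0,T\}$. Each of these grids has at most $(e(\cA)+1)n$ steps.

\subsection{Error estimates}

For $l\in\N$, define the \emph{weight} of a tree by
\[
w_l(\cA)=(1+\alpha)\sum_{u\in\cE(\cA)}(l+|u|)-e(\cA).
\]
Every edge lies on a path from the root to a leaf, so $\sum_{u\in\cE(\cA)}|u|\ge e(\cA)$. As there is at least one leaf,
\begin{equation}\label{wlow}
w_l(\cA)\ge(1+\alpha)l+\alpha\,e(\cA).
\end{equation}

\begin{lemma}\label{size}
For every tree $\cA$ and every $k\in\N$, there is $C$ such that
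\[
\sum_{S\sim\cA}\big(\|\Gamma^Sf\|_k+\|R^Sf\|_k\big)\le Cn^{-w_0(\cA)}\|f\|_{k+\beta\,\card(\cE(\cA))} .
\]
\end{lemma}

\begin{proof}
By~\eqref{lind}, \eqref{H1}, \eqref{H2} and $nh_{l+1}^{1+\alpha}\le h_l^{1+\alpha}$, the operator $G_l$ satisfies the same bound~\eqref{H1} as $D_l$. Each of the products $\Gamma^S$ and $R^S$ contains one factor $G_{|u|}$ or $D_{|u|}$ per leaf $u$. This factor contributes $Cn^{-(1+\alpha)|u|}$ and raises the index of the seminorm by $\beta$.

The other factors are at most one $P_t$, and powers $Q_l^j$ coming from runs of consecutive brother tiles, with $1\le l\le e(\cA)$ and $j\le n$. A node with $j_u\ge1$ gives at most $j_u+1$ runs, so there are at most $2e(\cA)$ such powers. By~\eqref{H2}, all these factors together contribute a constant. We conclude with~\eqref{count}.
\end{proof}

\begin{proposition}\label{general}
Let $\nu>0$ and $N=\lceil\nu/\alpha\rceil$. Let $\mathbb F$ be a finite set of trees containing every tree with $w_0(\cA)<\nu$. Let $M\ge N$ be an integer such that the trees of $\mathbb F$ have at most $M$ leaves. Then, for every $k\in\N$, there is $C$ such that
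\[
\|(\hat Q_T(\mathbb F)-P_T)f\|_k\le Cn^{-\nu}\|f\|_{k+\beta M}.
\]
\end{proposition}

\begin{proof}
A refinement of shape $\cA$ has $e(\cA)+1$ cells. So~\eqref{exp} and~\eqref{mean} give
\[
P_T-\hat Q_T(\mathbb F)=\sum_{e(\cA)=N}\ \sum_{S\sim\cA}R^S
+\sum_{\substack{e(\cA)<N\\ \cA\notin\mathbb F}}\ \sum_{S\sim\cA}\Gamma^S
-\sum_{\substack{e(\cA)\ge N\\ \cA\in\mathbb F}}\ \sum_{S\sim\cA}\Gamma^S .
\]
The trees on the right form a finite set that does not depend on $n$. Each has $w_0(\cA)\ge\nu$: by~\eqref{wlow} in the first and third sums, and by assumption in the second. Each has at most $M$ leaves, since it belongs to $\mathbb F$ or has at most $N$ edges. Lemma~\ref{size} gives the result.
\end{proof}

By~\eqref{wlow}, the set of all trees with fewer than $N$ edges is an admissible choice of $\mathbb F$, with $M=N$. Approximations of every order on grids with $O(n)$ points are thus already obtained. It remains to see that the particular set used in~\cite{AB} is admissible too.

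\subsection{The schemes of Alfonsi and Bally}

For $l\in\N$ and $\nu\in\N^*$, write $\rho=(1+\alpha)(l+1)$ and
\[
m=m(l,\nu)=\Big\lceil\frac{\nu}{\rho-1}\Big\rceil,\qquad
q_i=q_i(l,\nu)=\nu+\lceil i-(i-1)\rho\rceil\quad(1\le i<m).
\]
The tree $\cT_l^\nu$, its forest $\bF(\cT_l^\nu)$ and the index $k(l,\nu)$ are defined in~\cite{AB} by
\begin{align*}
\cT_l^\nu&=\big[\cT_{l+1}^{q_1},\dots,\cT_{l+1}^{q_{m-1}}\big]\qquad(\cT_l^\nu=\bullet\text{ if }m=1),\\
\bF(\cT_l^\nu)&=\{\bullet\}\cup\bigcup_{1\le i<m}\big\{[\cA_1,\dots,\cA_i]:\ \cA_1,\dots,\cA_i\in\bF(\cT_{l+1}^{q_i})\big\},\\
k(l,\nu)&=\max\Big(\beta m,\ \max_{1\le i<m}i\,k(l+1,q_i)\Big).
\end{align*}
These definitions make sense, and the forests are finite. Indeed $i(\rho-1)<\nu$ gives $\rho<q_i\le\nu+1$. So at each stage the order stays positive and grows by at most $1$, while $\rho$ grows by $1+\alpha$. Hence $m=1$ after boundedly many stages.

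\begin{lemma}\label{forest}
Let $l\in\N$, $\nu\in\N^*$, and let $\cA$ be a tree.
\begin{enumerate}
\item If $w_l(\cA)<\nu$, then $\cA\in\bF(\cT_l^\nu)$.
\item If $\cA\in\bF(\cT_l^\nu)$, then $\beta\,\card(\cE(\cA))\le k(l,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $\cA=\bullet$. Let $\cA=[\cA_1,\dots,\cA_i]$, and assume them for the $\cA_j$, for all levels and orders. We have
\[
w_l(\cA)=\sum_{j=1}^iw_{l+1}(\cA_j)-i,
\]
and $w_{l+1}(\cA_j)\ge\rho$ by~\eqref{wlow}. If $w_l(\cA)<\nu$, it follows that $i(\rho-1)<\nu$, that is $i<m$, and that $w_{l+1}(\cA_j)<\nu+i-(i-1)\rho\le q_i$ for each $j$. Thus $\cA_j\in\bF(\cT_{l+1}^{q_i})$, which proves the first claim. For the second, adding the bounds for the $\cA_j$ gives $\beta\,\card(\cE(\cA))\le i\,k(l+1,q_i)\le k(l,\nu)$.
\end{proof}

\begin{theorem}[Alfonsi and Bally]\label{main}
Assume~\eqref{H1} and~\eqref{H2}, and let $\nu\in\N^*$. There is $C$ such that, for all $n\ge2$ and $f\in F$,
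\[
\Big\|Q_0f+\sum_{\cA\in\bF(\cT_0^\nu)}c(\cA)\,\E[\Gamma_0^\cA f]-P_Tf\Big\|_0\le Cn^{-\nu}\|f\|_{k(0,\nu)} .
\]
By~\eqref{grids}, this is an estimate of the form~\eqref{goal}.
\end{theorem}

\begin{proof}
Take $\mathbb F=\bF(\cT_0^\nu)$ and $k=0$ in Proposition~\ref{general}, as the first claim of Lemma~\ref{forest} allows. Let $M$ be the maximum of $N$ and of the numbers of leaves of the trees of $\mathbb F$. Since $N=m(0,\nu)$, the definition of $k(0,\nu)$ and the second claim give $\beta M\le k(0,\nu)$.
\end{proof}

The degenerate cases $n=1$ and $\nu=0$, which we left aside, assert only that the operators are bounded, and follow from~\eqref{H2}.

\begin{remark}
The smallest set allowed in Proposition~\ref{general} is $\{\cA:w_0(\cA)<\nu\}$, and its error bound involves only $\|f\|_{\beta\lceil\nu/\alpha\rceil}$. For $\alpha=1$ and $\nu=6$ this index is $6\beta$, whereas $k(0,6)=8\beta$. Still for $\alpha=1$, the series $W_l=\sum_\cA x^{w_l(\cA)}$ satisfy $W_l=x^{2l}+\sum_{i\ge1}(W_{l+1}/x)^i$, whence
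\[
W_0=1+x+2x^2+4x^3+8x^4+17x^5+36x^6+76x^7+162x^8+345x^9+\cdots
\]
The orders $4$, $6$ and $10$ are therefore reached with $8$, $33$ and $652$ trees, against the $9$, $67$ and $29135$ reported in~\cite[Section 5.1]{AB}. That some trees can be discarded was observed in~\cite[Remark 4.9]{AB} for the Euler scheme with a constant diffusion coefficient. Here it follows from~\eqref{H1} and~\eqref{H2} alone.
\end{remark}

\end{document}
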